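\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tube}{Tube}

\begin{document}

\title{Welded knots, Wirtinger complexes and the kernel of the Tube map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that ribbon torus-knots are not classified by welded knots up to global reversal. For each $p\geq2$ we give two explicit welded knots whose images under Satoh's Tube map are smoothly isotopic, although they are distinct even as welded graphs. They have the same peripheral system, and they are told apart by a second homology module of their Wirtinger complexes, which is free for only one of them. This module is unchanged by every local move that preserves the group of a tangle. As a consequence, no family of local moves on ribbon tangles, finite or infinite, generates the kernel of the Tube map together with global reversal.
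\end{abstract}

\maketitle

\section*{Introduction}

A surface in $S^4$ is \emph{ribbon} if it is obtained from a trivial link of $2$--spheres by attaching tubes. Yajima \cite{Ya} observed that a classical knot diagram can be thickened into a ribbon torus. Satoh \cite{Sa} extended this construction to \emph{welded knots}, the closed counterparts of the welded braids of Fenn, Rim\'anyi and Rourke \cite{FRR}, and proved that the resulting \emph{Tube map} reaches every ribbon torus-knot. Welded diagrams have since become the standard combinatorial model for ribbon surfaces, and the basic question about this model is how faithful it is.

For braids it is faithful, by work of Brendle and Hatcher \cite{BH}. For knots, Winter \cite{Wi} and Ichimori and Kanenobu \cite{IK} found one source of failure. The Tube map does not detect \emph{global reversal}, which reverses the orientation of a Gauss diagram and the signs of all its arrows. This move only reverses the core of the immersed solid torus bounded by the surface. Audoux \cite{Au} asked whether it is the only failure:
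\begin{quote}
\emph{Does the Tube map induce a bijection between welded knots up to global reversal and ribbon torus-knots?}
\end{quote}
Dancso and Malliaras Gavrielatos \cite{DM} proved a Reidemeister theorem of this kind when the solid torus is kept as part of the data. Audoux, Meilhan and Yasuhara \cite{AMY} extended the Tube map to \emph{welded graphs}. This led them to a family of local moves, the $\Upsilon$ moves, which preserve the Tube and which they conjecture to be new. They also observed that all moves known to preserve the Tube are equivalences of welded graphs.

We answer the question in the negative, and the examples lie beyond all these moves.

\begin{theo*}[Theorems \ref{th:isotopy} and \ref{th:main}]
For every $p\geq2$, there are two welded knots $K_p$ and $K'_p$ such that $\Tube(K_p)$ and $\Tube(K'_p)$ are smoothly isotopic oriented tori in $S^4$, while $K_p$ and $K'_p$ are distinct as welded graphs. In particular, they are not related by welded moves, global reversals and $\Upsilon$ moves.
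\end{theo*}

The knots are given in Definition \ref{def:knots}. Both have trivial longitude, and their group is the Baumslag--Solitar group $BS(p,p+1)$.

One might hope to repair the model by adding further local moves, as proposed in \cite{AMY}. Our second result is that this cannot succeed. Here a local move replaces one welded tangle by another, and we call it \emph{valid} if the Tubes of the two tangles are isotopic relative to the boundary.

\begin{theo*}[Theorem \ref{th:main}]
The knots $K_p$ and $K'_p$ remain inequivalent if all valid local moves are allowed, in addition to global reversal.
\end{theo*}

Thus there is no Reidemeister theorem for ribbon torus-knots in terms of global reversal and valid local moves on welded diagrams, even with infinitely many moves. We also obtain two ribbon solid tori in $B^5$ with the same boundary whose exteriors are not homotopy equivalent. This settles the genus one case of the question of Nakanishi \cite{Na} and Marumoto \cite{Ma} on the stable equivalence of ribbon presentations, again in the negative. An affirmative answer for all ribbon surface-links is asserted in \cite{Ka1,Ka2}. Our examples contradict that assertion, and we make no use of those papers.

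\medskip

The isotopy is global in nature. We construct a $4$--manifold $Q$, bounded by a $3$--torus, which can be filled in two ways by a $5$--manifold with handles of index at most $2$. The two fillings are the exteriors of the two solid tori, and the meridian of each solid torus is a longitude of the other. The construction uses a splitting of $S^1\times S^3$ into two thickenings of the spine of a torus knot exterior. Such splittings go back to Zeeman's unknotting of $1$--twist spun knots \cite{Ze}, and they are studied in depth by Meier and Zupan \cite{MZ}.

On the algebraic side, we look at the $2$--complex of a Wirtinger presentation and not only at its group. Harlander and Jensen \cite{HJ} showed that the generators $t,x^4$ of $BS(2,3)$ have a non-free relation module, and this suggested our choice of groups; see also \cite{Th}. The proof that our module is not free is a degree argument in a skew Laurent ring, in the tradition of Berridge and Dunwoody \cite{BD}. The related problem of recovering a $2$--complex from the boundary of its $5$--dimensional thickening is studied in \cite{KS,HN}.

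\medskip

The paper is organized as follows. Section \ref{sec:knots} introduces the two families of knots and states that their Tubes are isotopic. Section \ref{sec:complex} defines the module that distinguishes them, proves its invariance under local moves, and computes it. Section \ref{sec:appli} draws the consequences for the Tube map. The isotopy is constructed in Section \ref{sec:proof}.

\subsection*{Notation}
As in \cite{AMY}, we write $\ov a=a^{-1}$, $a^b=\ov bab$ and $[a,b]=\ov bab\ov a$ for elements $a,b$ of a group. Throughout, $p\geq2$ is an integer, $q=p+1$, and
\[
B=BS(p,q)=\big\langle t,x\ \big|\ (x^p)^t=x^q\big\rangle .
\]
We set $I=[0,1]$. All manifolds and maps are smooth, and corners are rounded without mention.

\section{Welded knots and their presentations}\label{sec:knots}

\subsection{Cyclic graphs and the Tube map}
We recall what we need from \cite[Sec.~1]{AMY}. A \emph{$w$--graph} $\Gamma$ is a finite oriented graph whose edges are decorated by words in the vertices. We write $(a,b,w)$ for an edge from $a$ to $b$ decorated by $w$. The \emph{Wirtinger presentation} of $\Gamma$ has one generator for each vertex and one relation $b=a^w$ for each edge, and it presents a group $G(\Gamma)$. A \emph{welded graph} is a class of $w$--graphs up to five types of moves: contraction, orientation reversal, stabilization, and Reidemeister moves of types I and III.

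A \emph{cyclic} $w$--graph has vertices $x_0,\dots,x_n$ and edges $(x_{i-1},x_i,w_i)$ for $1\leq i\leq n+1$, where $x_{n+1}=x_0$. It defines a Gauss diagram on a circle through the points $x_0,\dots,x_n$. Each letter $x_j^{\pm1}$ of $w_i$ gives an arrow of sign $\pm$, with its head between $x_{i-1}$ and $x_i$ and its tail near $x_j$. Every welded knot arises in this way. By \cite[Thm.~1.9]{AMY}, two welded knots define the same welded graph if and only if they are related by welded moves, global reversals and $\Upsilon$ moves.

The Tube of this welded knot $K$ is built from a trivial link of oriented spheres $S_0,\dots,S_n$, bounding disjoint balls, with meridians $x_0,\dots,x_n$. For each $i$, one attaches a tube from $S_{i-1}$ to $S_i$ that passes through the balls as prescribed by the letters of $w_i$. Up to isotopy, a tube depends only on the homotopy class of its core arc \cite{Bo}. The group of $\Tube(K)$ is $G(K)$ \cite[Prop.~2.3]{AMY}. The \emph{longitude} of $K$ is $w_1\cdots w_{n+1}$, up to a power of $x_0$.

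\subsection{Toral presentations}
We use two operations on finite group presentations:
\begin{itemize}
\item[(O1)] replace a relator $r$ by a word which, modulo the other relators, is conjugate to $r$ or $\ov r$;
\item[(O2)] add a new generator $z$ and a relation $z=w$, where $w$ does not contain $z$, or perform the inverse operation.
\end{itemize}
Both preserve the homotopy type of the presentation $2$--complex: the first changes an attaching map by a homotopy, and the second is an elementary expansion. By combining them one can eliminate a generator $z$ using a relation $z=w$, and one can perform Nielsen transformations on the generators.

\begin{defi}
A \emph{toral presentation} has generators $\mu,\lambda,z_1,\dots,z_n$ and relators $[\mu,\lambda],r_0,\dots,r_n$, such that the matrix of exponent sums of $\lambda,z_1,\dots,z_n$ in $r_0,\dots,r_n$ is invertible over $\Z$. We write it as
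\[
\langle \mu,\lambda;\,z_1,\dots,z_n\mid r_0,\dots,r_n\rangle,
\]
leaving the commutator implicit. Two toral presentations are \emph{equivalent} if they are related by the substitution $\lambda\mapsto\ov\lambda$, and by operations (O1) and (O2) that keep $\mu$, $\lambda$ and the relator $[\mu,\lambda]$.
\end{defi}

To a cyclic $w$--graph $K$ as above we associate the toral presentation
\[
\PP(K)=\big\langle \mu,\lambda;\,x_1,\dots,x_n\ \big|\ x_i=\mu^{w_1\cdots w_i}\ (1\leq i\leq n),\ \ \lambda=w_1\cdots w_{n+1}\big\rangle,
\]
where $x_0$ is renamed $\mu$. It is obtained from the Wirtinger presentation by (O1) and (O2).

\subsection{Two families of welded knots}

\begin{defi}\label{def:knots}
The welded knot $K_p$ is given by the cyclic $w$--graph with vertices $t,y$ and edges
\[
\big(t,\ y,\ u^p\big),\qquad \big(y,\ t,\ u^{-p}\,[u^t,u]\big),\qquad\text{where } u=\ov yt.
\]
The welded knot $K'_p$ is given by the cyclic $w$--graph with vertices $t,y_1,y_2$ and edges
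\[
\big(t,\ y_1,\ x_1^p\big),\quad \big(y_1,\ y_2,\ x_1^{-p}x_2^p\big),\quad \big(y_2,\ t,\ x_2^{-p}x_1^{-pq}x_2^{pq}\big),\quad\text{where } x_i=\ov y_it.
\]
\end{defi}

Take $u$ as a generator in place of $y=t\ov u$. The relator $\ov y\,t^{u^p}$ becomes $u\,(u^{-p})^t\,u^p$, that is, the relation $(u^p)^t=u^q$. The same applies to $x_1$ and $x_2$. Hence $\PP(K_p)$ and $\PP(K'_p)$ are equivalent, respectively, to
\begin{align*}
\PP_p&=\big\langle \mu,\lambda;\,u\ \big|\ (u^p)^\mu=u^q,\ \ \lambda=[u^\mu,u]\big\rangle,\\
\PP'_p&=\big\langle \mu,\lambda;\,x_1,x_2\ \big|\ (x_1^p)^\mu=x_1^q,\ \ (x_2^p)^\mu=x_2^q,\ \ \lambda=x_1^{-pq}x_2^{pq}\big\rangle.
\end{align*}

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item There is an isomorphism $G(K_p)\to B$ given by $t\mapsto t$ and $u\mapsto x^p$, and the longitude of $K_p$ is trivial.
\item Operations \textup{(O1)} and \textup{(O2)} turn the Wirtinger presentation of $K'_p$ into $\langle t,x\mid (x^p)^t=x^q,\ 1\rangle$, and the longitude of $K'_p$ is trivial.
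\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $v=u^t$ and $\ell=[v,u]$. The relations of $G(K_p)$ are $v^p=u^q$ and $\ell^t=\ell$. Since $\ell\in\langle u,v\rangle$, it commutes with $v^p=u^q$. Since $\ell=\ell^t\in\langle v,v^t\rangle$, it commutes with $(v^t)^p=v^q$. Hence $\ell$ commutes with $v$ and $t$, so it is central. From $v^u=\ell v$ and $u^{\ov v}=u\ell$ we then get $\ell^p=\ell^q=1$, so $\ell=1$. It follows that $x=v\ov u$ satisfies $x^p=u$ and $x^q=v$, which provides an inverse to the given homomorphism.

(2) After eliminating $\lambda$, the relations are $(x_1^p)^t=x_1^q$, $(x_2^p)^t=x_2^q$ and $\ell^t=\ell$, where $\ell=x_1^{-pq}x_2^{pq}$. Modulo the first two, we have $\ell^t=x_1^{-q^2}x_2^{q^2}$. As $q^2-pq=q$, the relator $\ell^t\ov\ell$ is then conjugate to $x_1^{-q}x_2^q=(x_1^{-p}x_2^p)^t$. So the third relation can be replaced by $x_1^p=x_2^p$. Modulo this relation and the first one, the second relator equals $x_1^qx_2^{-q}=x_1\ov x_2$. We use it to eliminate $x_2$. The third relator and the word $\ell$ then become trivial.
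\end{proof}

In particular, $K_p$ and $K'_p$ have the same peripheral system. Much more is true.

\begin{theo}\label{th:isotopy}
The oriented tori $\Tube(K_p)$ and $\Tube(K'_p)$ are smoothly isotopic in $S^4$.
\end{theo}

The proof occupies Section \ref{sec:proof} and is independent of Sections \ref{sec:complex} and \ref{sec:appli}.

\section{Wirtinger complexes and local moves}\label{sec:complex}

\subsection{The module of identities}

\begin{defi}
The \emph{Wirtinger complex} $X(\Gamma)$ of a $w$--graph $\Gamma$ is the $2$--complex of its Wirtinger presentation. Let $G=G(\Gamma)$, let $G''$ be its second derived subgroup, and let $S=\Z[G/G'']$. The \emph{module of identities} of $\Gamma$ is the left $S$--module
\[
\HH(\Gamma)=H_2\big(X(\Gamma);S\big).
\]
\end{defi}

Concretely, $\HH(\Gamma)$ is the kernel of the Fox Jacobian over $S$. It can be computed from any presentation obtained from the Wirtinger one by (O1) and (O2).

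\begin{lemma}\label{lem:graph}
The homotopy type of $X(\Gamma)$ depends only on the welded graph of $\Gamma$. In particular, so does the property that $\HH(\Gamma)$ is free.
\end{lemma}

\begin{proof}
The effect of each move on the Wirtinger presentation is listed in \cite[Prop.~2.2]{AMY}. A contraction eliminates a generator $b$ using a relation $b=a$. An orientation reversal and a Reidemeister III move are instances of (O1). A stabilization replaces a generator by its conjugate by another generator or its inverse. A Reidemeister I move changes no relator.
\end{proof}

\subsection{Local moves}
A \emph{welded tangle} $L$ is a diagram in a disk made of oriented arcs. It is described by a $w$--graph that is a disjoint union of intervals, and each endpoint of $L$ determines a meridian in $G(L)$. A \emph{local move} replaces a tangle $L$ inside a knot diagram by a tangle $L'$ with the same oriented endpoints.

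\begin{defi}
A local move is \emph{group-preserving} if some isomorphism $G(L)\to G(L')$ matches the meridians at all the endpoints.
\end{defi}

The group $G(L)$ is the fundamental group of the complement of $\Tube(L)$ in $B^4$, and the meridians at the endpoints lie in $\p B^4$. Hence every valid local move, in the sense of the introduction, is group-preserving.

\begin{prop}\label{prop:local}
Let $K$ and $K'$ be welded knots that differ by a group-preserving local move, and assume that the Alexander module $G(K)'/G(K)''$ is a torsion-free abelian group. Then there is an isomorphism $G(K)\cong G(K')$, and a compatible isomorphism $\HH(K)\cong\HH(K')$.
\end{prop}

We use the following result of Strebel \cite{St}, see also \cite[proof of Prop.~2.10]{COT}. Let $\Pi$ be a group with a finite normal series whose quotients are torsion-free abelian. Then a homomorphism of free $\Z\Pi$--modules is injective whenever it becomes injective after tensoring with the trivial module $\Z$.

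\begin{proof}
Describe $K$ by the $w$--graph of $L$ together with a set $V$ of further vertices and a set $E$ of further edges. We can arrange that the relations given by $E$ involve only $V$ and the meridians at the endpoints of $L$. The same $V$ and $E$ then describe $K'$ in terms of $L'$. So the given isomorphism $G(L)\to G(L')$ induces an isomorphism $G(K)\to G(K')$, which we use to identify the two rings $S$.

The Fox Jacobian of $K$ is a map
\[
S^{E(L)}\oplus S^{E}\longrightarrow S^{V(L)}\oplus S^{V},
\]
where $V(L)$ and $E(L)$ are the vertices and edges of the graph of $L$. It sends $S^{E(L)}$ into $S^{V(L)}$. After tensoring with $\Z$, this block is the boundary map of a forest, which is injective. By Strebel's result, the block itself is injective. Its cokernel is
\[
\mathcal A(L)=S\otimes_{\Z G(L)}\mathfrak I,
\]
where $\mathfrak I$ is the augmentation ideal of $G(L)$, and the basis element of a vertex $m$ is sent to $1\otimes(m-1)$. Therefore
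\[
\HH(K)\cong\ker\big(S^{E}\longrightarrow\mathcal A(L)\oplus S^{V}\big).
\]
This last map depends only on the relations given by $E$, on $G(L)$, and on the meridians at the endpoints. These data agree for $K$ and $K'$.
\end{proof}

\subsection{Computation for the two families}
The Alexander module of $B$ is $\Z[t^{\pm1}]/(pt-q)\cong\Z[\frac1{pq}]$. We write it multiplicatively as $A=\{x^s\mid s\in\Z[\frac1{pq}]\}$, so that $B/B''=A\rtimes\langle t\rangle$ with $\ov tx^st=x^{sq/p}$. The ring $R=\Z A$ is a commutative domain, and
\[
S=\Z[B/B'']=\bigoplus_{k\in\Z}R\,t^k
\]
is a skew Laurent ring over $R$. In particular $S$ is an Ore domain, so a nonzero left ideal of $S$ is free if and only if it is principal. By Lemma \ref{lem:groups}, both $\HH(K_p)$ and $\HH(K'_p)$ are modules over this ring. We write $[n]_a=1+a+\dots+a^{n-1}$.

\begin{prop}\label{prop:compute}
The module $\HH(K'_p)$ is free of rank one, and $\HH(K_p)$ is not free.
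\end{prop}

\begin{proof}
The Fox derivative of $(x^p)^tx^{-q}$ with respect to $x$ is $\ov t\,[p]_x-[q]_x\neq0$. Since $S$ is a domain, Lemma \ref{lem:groups}(2) gives $\HH(K'_p)\cong S$.

For $K_p$ we use the generators $t,u$ and the relators
\[
r_1=v^pu^{-q},\qquad r_2=t\,\ell\,\ov t\,\ov\ell,\qquad\text{where } v=\ov tut\ \text{ and }\ \ell=\ov uvu\ov v.
\]
In $S$ we have $u=x^p$, $v=x^q$ and $\ell=1$. Set
\[
f=[q]_x-[p]_x\,\ov t,\qquad c=x^{-p}(x-1),\qquad \Delta=\frac{(x^{pq}-1)(x-1)}{(x^p-1)(x^q-1)}\in\Z[x].
\]
Then
\[
\frac{\p r_1}{\p u}=[p]_v\,\ov t-[q]_u=-\Delta f,\qquad
\frac{\p \ell}{\p u}=\ov u\big((v-1)-(u-1)\ov t\,\big)=cf,\qquad
\frac{\p r_2}{\p u}=(t-1)cf.
\]
By the fundamental formula of Fox calculus, a combination of $r_1$ and $r_2$ whose $u$--derivative vanishes also has vanishing $t$--derivative. Hence $\HH(K_p)$ consists of the pairs $(\alpha,\beta)\in S^2$ with $\alpha\Delta=\beta(t-1)c$. It is isomorphic to the left ideal
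\[
\mathfrak J=\big\{\beta\in S\ \big|\ \beta(t-1)c\in S\Delta\big\}.
\]

Put $\Delta_k=t^k\Delta t^{-k}$ and $c_k=t^kct^{-k}$, which lie in $R$. For $\beta=\sum\beta_kt^k$ with $\beta_k\in R$, we have
\[
\beta(t-1)c=\sum_k(\beta_{k-1}-\beta_k)\,c_k\,t^k,\qquad\text{while}\qquad S\Delta=\bigoplus_kR\Delta_k\,t^k.
\]
Since $\Delta(1)=1$, the element $c_k$ is invertible modulo $\Delta_k$. Thus
\[
\mathfrak J=\Big\{\sum\beta_kt^k\ \Big|\ \beta_k\equiv\beta_{k-1}\!\!\pmod{\Delta_k}\ \text{ for all }k\Big\}.
\]
In particular $\mathfrak J$ contains $\Delta_0\Delta_1$ and $\Delta_{-1}\Delta_1(\ov t+1)$.

Suppose that $\mathfrak J=Sd$. As $\Delta_0\Delta_1\in Sd$ is homogeneous in $t$, so is $d$, and we may assume that $d\in R$. Then $d\in\mathfrak J$ implies $d\in R\Delta_0$. So the coefficient of $t^0$ in any element of $\mathfrak J$ lies in $R\Delta_0$, and we get $\Delta_{-1}\Delta_1\in R\Delta_0$.

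Now apply the ring homomorphism $R\to\mathbb C$ given by $x^s\mapsto e^{2\pi is/pq}$. It sends $\Delta_0$ to $\Delta(e^{2\pi i/pq})=0$. It sends $\Delta_1=\Delta(x^{p/q})$ to $\Delta(e^{2\pi i/q^2})$, and $\Delta_{-1}=\Delta(x^{q/p})$ to $\Delta(e^{2\pi i/p^2})$. These two numbers are nonzero, because all roots of $\Delta$ are $pq$--th roots of unity, and neither $p^2$ nor $q^2$ divides $pq$. This is a contradiction.
\end{proof}

\section{Application to the kernel of the Tube map}\label{sec:appli}

\begin{theo}\label{th:main}
For every $p\geq2$, the welded knots $K_p$ and $K'_p$ have isotopic Tubes. They are not related by any finite sequence of
\begin{itemize}
\item equivalences of welded graphs, such as welded moves, global reversals and $\Upsilon$ moves;
\item group-preserving local moves, such as valid local moves.
\end{itemize}
\end{theo}

\begin{proof}
The first assertion is Theorem \ref{th:isotopy}. Consider a sequence of moves starting from $K'_p$. By Lemma \ref{lem:graph} and Proposition \ref{prop:local}, applied inductively, every knot in the sequence has group $B$, whose Alexander module is torsion-free, and has a free module of identities. By Proposition \ref{prop:compute}, the knot $K_p$ does not occur.
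\end{proof}

The Alexander module determines $p$, so these are infinitely many different ribbon tori.

\begin{remark}
A long welded knot is a tangle with one arc. Theorem \ref{th:main} therefore shows that $K_p$ and $K'_p$ are not the closures of two long welded knots with isotopic Tubes, wherever their diagrams are cut open.
\end{remark}

\begin{cor}
For every $n\geq1$, some ribbon torus-link with $n$ ordered components is the Tube of $2^n$ welded links that are pairwise distinct as welded graphs.
\end{cor}

\begin{proof}
Consider the split links in which each component is either $K_2$ or $K'_2$. They all have the same Tube. Deleting components is well defined on welded graphs, so Theorem \ref{th:main} distinguishes them.
\end{proof}

Pushing the immersed solid torus bounded by $\Tube(K)$ into $B^5$ gives an embedded \emph{ribbon solid torus}. Its exterior is described in the proof of Lemma \ref{lem:tube} below, and it is homotopy equivalent to $X(K)$. Theorem \ref{th:isotopy} and Proposition \ref{prop:compute} thus give the following.

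\begin{cor}
For every $p\geq2$, there are two ribbon solid tori in $B^5$ with the same boundary, whose exteriors both have fundamental group $BS(p,p+1)$ but are not homotopy equivalent.
\end{cor}

\begin{remark}
Stable equivalence of ribbon presentations is generated by isotopies, handle passes, handle slides, and the addition of a base with a trivial handle \cite{Na,Ma}. These moves change the Wirtinger presentation only by (O1) and (O2). So the ribbon presentations of $\Tube(K_p)$ given by $K_p$ and $K'_p$ are not stably equivalent.
\end{remark}

\begin{remark}
Our construction needs a torus, so it says nothing about ribbon $2$--knots. It does not decide whether the $\Upsilon$ moves follow from welded moves, nor whether a ribbon torus-knot can come from infinitely many welded knots.
\end{remark}

\section{Proof of Theorem \ref{th:isotopy}}\label{sec:proof}

We first show that a toral presentation determines a knotted torus. We then build one $4$--manifold that is the exterior of the tori determined by both $\PP_p$ and $\PP'_p$.

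\subsection{Realizations of toral presentations}
Let $H=S^1\times D^2$. We denote by $\lambda$ the core of $H$, and by $\mu$ the last factor of $H\times S^1$.

\begin{defi}
A \emph{realization} of $\langle \mu,\lambda;\,z_1,\dots,z_n\mid r_0,\dots,r_n\rangle$ is an orientable $5$--manifold $E$ obtained from $H\times S^1\times I$ by attaching to $H\times S^1\times\{1\}$ a $1$--handle for each $z_j$, and then a $2$--handle for each $r_i$, along a loop representing $r_i$. We call $H\times S^1\times\{0\}$ the \emph{base} of $E$, and we denote by $\p_+E$ the closure of its complement in $\p E$.
\end{defi}

The boundary of $\p_+E$ is the $3$--torus $\p H\times S^1$. We set
\[
\Sigma(E)=\big(\p_+E\cup(\p H\times D^2),\ \p H\times\{0\}\big),
\]
a closed $4$--manifold containing a torus. An orientation of $E$ orients both, if we require $\mu$ to be a positive meridian. A diffeomorphism of the $3$--torus that preserves the class $\mu$ is isotopic to one that extends over the pair $(\p H\times D^2,\p H\times\{0\})$. So $\Sigma(E)$ depends only on the oriented manifold $\p_+E$ and on the class $\mu$ in its boundary.

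\begin{lemma}\label{lem:unique}
If $E$ and $E'$ realize equivalent toral presentations, then $\Sigma(E)$ and $\Sigma(E')$ are diffeomorphic as oriented pairs, whichever orientations of $E$ and $E'$ are chosen.
\end{lemma}

\begin{proof}
Reflecting the disk factor of $H$ fixes $\lambda$ and $\mu$. So we may assume that $E$ and $E'$ are both oriented as $H\times S^1\times I$.

Suppose first that the two presentations are equal. Homotopic links in a $4$--manifold are isotopic, so $E$ and $E'$ differ only by the framings of the $2$--handles, each of which has two possible values. Before the $2$--handles are attached, we may give one full twist to the $1$--handle $z_j$, or rotate the disk factor of $H$ once along $\lambda$. These diffeomorphisms preserve the base and the homotopy class of every loop. They change the framing on $r_i$ by the exponent sum of $z_j$, respectively $\lambda$, in $r_i$. The exponent matrix is invertible modulo $2$, so a composition of them matches all the framings.

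For (O1), attach the relevant $2$--handle last. It is attached to a $4$--manifold whose fundamental group is presented by the other relators, since the earlier handles have index at least $3$ when turned upside down. Hence the old and new attaching circles are isotopic, up to orientation. Operation (O2) adds or removes a cancelling pair of handles. The substitution $\lambda\mapsto\ov\lambda$ is realized by reflecting both factors of $H$.
\end{proof}

\begin{lemma}\label{lem:tube}
For every cyclic $w$--graph $K$, there is a realization $E$ of a presentation equivalent to $\PP(K)$ such that $\Sigma(E)=\big(S^4,\Tube(K)\big)$.
\end{lemma}

\begin{proof}
Let $B_0,\dots,B_n$ be standard disjoint $3$--balls in $B^5$ bounded by $S_0,\dots,S_n$. The ball $B^5$ is obtained from the disjoint union of the $B_i\times D^2$ by attaching $n$ connecting $1$--handles, the $i$--th one joining $B_0\times S^1$ to $B_i\times S^1$.

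For each edge $(x_{i-1},x_i,w_i)$, attach a further $1$--handle $(I\times D^2)\times D^2$, in such a way that $(I\times D^2)\times\{0\}$ joins $B_{i-1}$ to $B_i$ compatibly with orientations. These handles and the $B_i\times D^2$ form a copy of $H\times D^2$. Then attach a $2$--handle, away from $H\times\{0\}$, along a loop that runs once over this $1$--handle and returns along $\ov w_i$. The two handles cancel, so the result is again $B^5$. In its boundary, the tube $I\times\p D^2\times\{0\}$ can be slid across the $2$--handle onto the arc $w_i$. Hence $\p H\times\{0\}$ is $\Tube(K)$.

The exterior $E$ of $H\times\{0\}$ is obtained from $H\times S^1\times I$ by attaching the connecting $1$--handles and the $2$--handles. For $1\leq i\leq n$, let $a_i$ be the loop that follows the first $i$ edges and returns through the $i$--th connecting handle. Set $a_0=1$ and $a_{n+1}=\lambda$. Then $x_j=\mu^{a_j}$, and the $2$--handles give the relations $a_i=a_{i-1}w_i$ for $1\leq i\leq n+1$. Introduce the $x_j$ as generators, and then eliminate $a_i=w_1\cdots w_i$ for $i\leq n$. This gives $\PP(K)$.
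\end{proof}

The next lemma will allow us to recognize realizations.

\begin{lemma}\label{lem:relative}
Let $N$ be an orientable $5$--dimensional handlebody with handles of index at most $2$ and associated presentation $\langle\mathbf z\mid\mathbf r\rangle$. Let $\nu\subset\p N$ be a regular neighborhood of a wedge of circles $\gamma_1,\dots,\gamma_k$, which represent words $m_1,\dots,m_k$ in $\mathbf z$. Then $N$ is obtained from a collar $\nu\times I$ of $\nu=\nu\times\{0\}$ by attaching to $\nu\times\{1\}$ the $1$--handles $\mathbf z$, and $2$--handles along $\mathbf r$ and the loops $\ov\gamma_im_i$.
\end{lemma}

\begin{proof}
Form the boundary connected sum of $\nu\times I$ and $N$ at a point of $\nu\times\{1\}$, and attach $2$--handles along the loops $\ov\gamma_im_i$. These cancel the $1$--handles of $\nu\times I$, so the result is diffeomorphic to $N$. The diffeomorphism takes $\nu\times\{0\}$ to a regular neighborhood of a wedge of circles that is homotopic, and hence isotopic, to the given one.
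\end{proof}

\subsection{A four-manifold with group $B$}
Let $(a,b,c,r)$ be coordinates on $(\R/\Z)^3\times I$. Collapse the circles of direction $(q,0,-1)$ at $r=0$, and the circles of direction $(0,p,-1)$ at $r=1$. Since $p$ and $q$ are coprime, these two vectors are part of a basis of $\Z^3$. So the quotient $W$ is diffeomorphic to $S^1\times S^3$. For a suitable generator $x$ of $\pi_1(W)$, the circles in the directions $a$, $b$ and $c$ represent $x^p$, $x^q$ and $x^{pq}$.

Fix $\delta=\frac1{20}$, and write $|a|$ for the distance from $a$ to $0$ in $\R/\Z$. The subsets
\[
\nu_0=\{r\leq\delta,\ |b|\leq\delta\},\qquad \nu_1=\{r\geq1-\delta,\ |a|\leq\delta\}
\]
of $W$ are tubular neighborhoods of loops representing $x^p$ and $x^q$. The formula
\[
\varphi(a,b,c,r)=(-b,\ a+c,\ c,\ 1-r)
\]
takes the direction $(q,0,-1)$ to $(0,p,-1)$. It defines an orientation-reversing diffeomorphism $\varphi:\nu_0\to\nu_1$.

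View $W$ as the boundary of $S^1\times B^4$. Attach $\nu_0\times I$ to it, by the identity on $\nu_0\times\{0\}$ and by $\varphi$ on $\nu_0\times\{1\}$, and call the result $N$. A \emph{round $1$--handle} such as $\nu_0\times I$ is the union of a $1$--handle and a $2$--handle. So $N$ is an orientable handlebody with presentation $\langle t,x\mid(x^p)^t=x^q\rangle$, where $t$ is any loop that crosses $\nu_0\times I$ once in the positive direction. Its boundary is
\[
M=\ov{W\setminus(\nu_0\cup\nu_1)}\ \cup\ (\p\nu_0\times I).
\]
We call $\p\nu_0\times I$ the \emph{neck}. We have
\[
\p\nu_0=V_-\cup\big(T^2\times[-\delta,\delta]\big)\cup V_+,
\]
where $V_\pm=\{r\leq\delta,\ b=\pm\delta\}$ are solid tori, $T^2$ has coordinates $(a,c)$, and $[-\delta,\delta]$ has coordinate $b$.

\subsection{The common exterior}
Consider the thickened annulus
\[
\Omega=\{|a|\leq\delta,\ |b|\leq\delta,\ \delta\leq r\leq1-\delta\}\subset M.
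\]
It meets the end $\p\nu_0\times\{0\}$ of the neck in $\{|a|\leq\delta\}\times[-\delta,\delta]$, and the other end in $\{|a+c|\leq\delta\}\times[-\delta,\delta]$. The curves $a=0$ and $a+c=0$ meet once in $T^2$. This is where we use that $q-p=1$. Hence
\[
P=\{|a|\leq\delta\}\ \cup\ \{|a+c|\leq\delta\}\ \cup\ \{|a|\leq4\delta,\ |c|\leq3\delta\}\ \subset\ T^2
\]
is a once-punctured torus, and $D=\ov{T^2\setminus P}$ is a disk. Set
\[
Y=\Omega\cup\big(P\times[-\delta,\delta]\times I\big)\subset M,\qquad Z=\ov{M\setminus Y}.
\]

Since $\varphi$ preserves $c$, this coordinate is a function on $Y$. For $|c|\leq3\delta$, the slice of $P$ is an interval. The slice of $Y$ is then a union of two $3$--balls along two disks, that is, a solid torus. Let $\Theta$ be the slice $c=0$. For the other values of $c$, the slice of $P$ consists of two intervals, and the slice of $Y$ is a $3$--ball. After rescaling $c$, we can therefore write
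\[
Y=\big(\Theta\times[-2,2]\big)\cup h,
\]
where $h$ is a $1$--handle with one foot on $\Theta\times\{2\}$ and the other on $\Theta\times\{-2\}$. The circle in the direction $c$ inside $\Omega$ leaves $\Theta$ on its positive side, crosses $h$ once and returns. It represents $x^{pq}$.

Let $T=\p\Theta$, a torus in $\p Z$. Let $J=\{c=0,\ |a|\leq4\delta\}\subset P$, so that $\Theta$ meets the neck in $J\times[-\delta,\delta]\times I$. We single out two simple closed curves on $T$.
\begin{itemize}
\item The curve $\beta$ is the boundary of the square $\{|a|\leq\delta,\ |b|\leq\delta,\ c=0,\ r=\frac12\}$. It is a meridian of $\Theta$.
\item The curve $\mu$ starts at $*=(\delta,-\delta,0,\delta)$ and crosses the neck inside $J\times\{-\delta\}\times I$, up to the point $\varphi(-\delta,-\delta,0,\delta)=(\delta,-\delta,0,1-\delta)$. It then returns along the segment $e=\{(\delta,-\delta,0)\}\times[\delta,1-\delta]$.
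\end{itemize}
They meet once, so $\mu$ is a longitude of $\Theta$. We take $t$ to be the class of $\mu$ in $\pi_1(N)$.

Finally, set
\[
U=\p Z\setminus\big(T\times(-1,1)\big),\qquad Q=(Z\times\p I)\cup(U\times I)\ \subset\ \p(Z\times I).
\]
Thus $Q$ is the double of $Z$ along $U$. Its boundary is $T\times S^1$, where $S^1$ is the boundary of the rectangle $[-1,1]\times I$. We regard $\mu$ as a class in $\p Q$. The next two propositions give the two fillings of $Q$. The circle $\beta$ bounds a disk in the base of the first one, and the factor $S^1$ bounds a disk in the base of the second.

\subsection{The first filling}

\begin{prop}\label{prop:first}
There is a realization $E'$ of a presentation equivalent to $\PP'_p$ such that $\p_+E'=Q$, compatibly with $\mu$.
\end{prop}

\begin{proof}
Let $Y'=Y\setminus\big(\Theta\times(-1,1)\big)$. Take two copies $N_1,N_2$ of $N$, and set
\[
E'=N_1\cup(Y'\times I)\cup N_2,
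\]
where the two ends of $Y'\times I$ are glued to the two copies of $Y'\subset\p N$. The closure of $M\setminus Y'$ is $Z\cup(\Theta\times[-1,1])$, and $\p Y'=U\cup(\Theta\times\{\pm1\})$. Hence
\[
\p E'=Q\cup(\Theta\times S^1).
\]
Write $\Theta$ as the product of a meridian disk and the circle $\mu$. This identifies $\Theta\times S^1$ with $H\times S^1$, where the core $\lambda$ of $H$ is the boundary of the rectangle $[-1,1]\times I$.

Apply Lemma \ref{lem:relative} to $N_i$ and $\nu=\Theta\times[-2,2]$. It shows that $N_i$ is obtained from a collar of $\nu$ by attaching handles with generators $t_i,x_i$ and relations $(x_i^p)^{t_i}=x_i^q$ and $\mu=t_i$. These two collars and the two pieces $\Theta\times\pm[1,2]\times I$ of $Y'\times I$ form a collar of $\Theta\times S^1$ in $E'$. What remains of $Y'\times I$ is $h\times I$, which is a $2$--handle.

Its attaching circle runs along the core of $h$ in $N_1$, and back along the core of $h$ in $N_2$. Join the base points of $N_1$ and $N_2$ through the positive side of $\Theta$. The two cores then close up to the loops $x_1^{pq}$ and $x_2^{pq}$, and the two closing paths differ by one turn around $\lambda$. So the $2$--handle gives the relation $\lambda^{\pm1}=x_1^{-pq}x_2^{pq}$. Eliminating $t_1$ and $t_2$ gives $\PP'_p$.
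\end{proof}

\subsection{The second filling}
The second filling is $Z\times I$. The main point is that $Z$ has no handle of index $3$, and that $T$ crosses one of its $2$--handles exactly once.

\begin{lemma}\label{lem:Z}
The manifold $Z$ is obtained by attaching one $2$--handle to a handlebody $Z_0$ with handles of index at most $2$ and associated presentation
\[
\big\langle t,u,v\ \big|\ u^q=v^p,\ \ u^t=v\big\rangle.
\]
The torus $T$ meets this $2$--handle in a single disk parallel to its core, disjoint from $\mu$ and $\beta$. In $\pi_1(Z_0)$ we have $\mu=t$ and $\beta^{\pm1}=[v,u]$.
\end{lemma}

\begin{proof}
We have $Z=C\cup(V\times I)$, where
\[
C=\ov{W\setminus(\nu_0\cup\Omega\cup\nu_1)},\qquad V=V_-\cup\big(D\times[-\delta,\delta]\big)\cup V_+.
\]

\emph{Step 1: the piece $C$.} It contains the two copies
\[
\{r\leq\delta,\ |b|\geq\delta\}\quad\text{and}\quad\{r\geq1-\delta,\ |a|\geq\delta\}
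\]
of $S^1\times B^3$, whose cores are circles in the directions $a$ and $b$ respectively. They are joined by the round $1$--handle $\{|a|\geq\delta,\ |b|\geq\delta,\ \delta\leq r\leq1-\delta\}$, whose circle factor has direction $c$. The rest of $C$ consists of two blocks, on which exactly one of $|a|$ and $|b|$ is smaller than $\delta$. Each block is the product of the $c$--circle with a cube, and it is attached along the product of this circle with three faces that form a disk. Adding these blocks does not change the diffeomorphism type.

Let $u$ and $v$ be the circles in the directions $a$ and $b$ through a point of $e$, joined to $*$ along $e$. They can be slid along $e$ inside $C$. The $c$--circle is homotopic to $u^q$ in the first copy of $S^1\times B^3$, and to $v^p$ in the second. So $C$ is a handlebody with presentation $\langle u,v\mid u^q=v^p\rangle$.

The torus $\{c=0,\ r=\frac12\}$ meets $C$ in the complement of the open square bounded by $\beta$. The circles $u$ and $v$ on this torus meet at the corner $(\delta,-\delta)$ of the square. Cutting along them gives the large square $[\delta,1+\delta]\times[-\delta,1-\delta]$, and the small square sits in its lower right corner. Reading the boundary of the large square from that corner, we obtain $\beta^{\pm1}=v\,\ov u\,\ov v\,u=[v,u]^{-1}$.

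\emph{Step 2: the piece $V$.} It is a genus two handlebody, the boundary connected sum of $V_-$ and $V_+$. The torus $T$ meets $V\times I$ in $\kappa\times I$, where $\kappa=\p\big(J\times[-\delta,\delta]\big)\subset\p V$.

Cutting $P$ along $J$ gives an annulus, whose core has class $(1,0)$ in the coordinates $(a,c)$. By Dehn twisting the curve $a=0$ along this core, we obtain a simple closed curve in $P$ of class $(q,-1)$ that meets $J$ exactly once. Its copy in $P\times\{\delta\}\subset\p V_+$ bounds a meridian disk of $V_+$, and meets $\kappa$ exactly once. Let $k$ be a neighborhood of this disk, and let $V_0=\ov{V\setminus k}$. Then $V_0$ is a solid torus that deformation retracts onto $V_-$, and $k$ is a $1$--handle attached to $V_0$.

\emph{Step 3: conclusion.} Set $Z_0=C\cup(V_0\times I)$. Then $k\times I$ is a $2$--handle attached to $Z_0$, and $T$ meets it in the disk $(\kappa\cap k)\times I$, which is parallel to its core. This disk lies on the side $b=\delta$ of the neck, so it misses $\mu$ and $\beta$.

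The manifold $Z_0$ is obtained from $C$ by attaching the round $1$--handle $V_0\times I$. The loop $\mu$ crosses it once, inside $V_-\times I$, and we take it as the new generator $t$. The core of $V_-$ is homotopic to the $a$--circle, which $\varphi$ sends to the $b$--circle. Since $\mu$ returns along $e$, the new relation is $u^t=v$.
\end{proof}

\begin{prop}\label{prop:second}
The manifold $E=Z\times I$ is a realization of a presentation equivalent to $\PP_p$, and $\p_+E=Q$, compatibly with $\mu$.
\end{prop}

\begin{proof}
We have $\p E=Q\cup(T\times D^2)$, where $D^2=[-1,1]\times I$. Writing $T=\beta\times\mu$, we identify $T\times D^2$ with $H\times S^1$, where $H=\beta\times D^2$ has core $\lambda=\beta$.

Write $T=T_0\cup d$, where $d$ is the disk given by Lemma \ref{lem:Z}. Then $T_0\times D^2$ is a regular neighborhood of the wedge $\mu\vee\beta$ in $\p(Z_0\times I)$. By Lemma \ref{lem:relative}, the manifold $Z_0\times I$ is obtained from a collar of $T_0\times D^2$ by attaching handles with generators $t,u,v$ and relations
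\[
u^q=v^p,\qquad u^t=v,\qquad \mu=t,\qquad \lambda^{\pm1}=[v,u].
\]
Now $E$ is the union of $Z_0\times I$ and a $5$--dimensional $2$--handle. Since $d$ is parallel to the core, this $2$--handle is a collar of $d\times D^2$. It completes the collar of $T_0\times D^2$ to a collar of $T\times D^2$. So $E$ is a realization with base $T\times D^2$ and with the four relations above. Eliminating $t$ and $v$ gives $\PP_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:isotopy}]
By Propositions \ref{prop:first} and \ref{prop:second}, we have $\p_+E=Q=\p_+E'$, with the same class $\mu$. Orient $E$ and $E'$ so that they induce the same orientation on $Q$. Then $\Sigma(E)$ and $\Sigma(E')$ are diffeomorphic as oriented pairs. By Lemmas \ref{lem:unique} and \ref{lem:tube}, these pairs are $\big(S^4,\Tube(K_p)\big)$ and $\big(S^4,\Tube(K'_p)\big)$.

So some orientation-preserving diffeomorphism of $S^4$ takes $\Tube(K_p)$ to $\Tube(K'_p)$, respecting their orientations. By the disk theorem, it is isotopic to a diffeomorphism that is the identity on a $4$--ball containing $\Tube(K_p)$. The two tori are therefore isotopic.
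\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} B.~Audoux, \emph{On the welded Tube map}, Contemp. Math. 670 (2016), 261--284. arXiv:1408.5479.

\bibitem{AMY} B.~Audoux, J.-B.~Meilhan and A.~Yasuhara, \emph{Welded graphs, Wirtinger groups and knotted punctured spheres}, in: Essays on Topology, Springer (2025), 389--427. Numbering as in arXiv:2311.01922.

\bibitem{BD} P.~H.~Berridge and M.~J.~Dunwoody, \emph{Non-free projective modules for torsion-free groups}, J. London Math. Soc. (2) 19 (1979), 433--436.

\bibitem{Bo} J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem{BH} T.~Brendle and A.~Hatcher, \emph{Configuration spaces of rings and wickets}, Comment. Math. Helv. 88 (2013), 131--162.

\bibitem{COT} T.~Cochran, K.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

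\bibitem{DM} Z.~Dancso and T.~Malliaras Gavrielatos, \emph{A Reidemeister theorem for solid ribbon torus links}, arXiv:2407.02734.

\bibitem{FRR} R.~Fenn, R.~Rim\'anyi and C.~Rourke, \emph{The braid-permutation group}, Topology 36 (1997), 123--135.

\bibitem{HJ} J.~Harlander and J.~A.~Jensen, \emph{Exotic relation modules and homotopy types for certain $1$-relator groups}, Algebr. Geom. Topol. 6 (2006), 2163--2173.

\bibitem{HN} T.~Hofmann and J.~Nicholson, \emph{Second homotopy modules and infinite homotopy stable classes of four-manifolds}, arXiv:2611.31642.

\bibitem{IK} A.~Ichimori and T.~Kanenobu, \emph{Ribbon torus knots presented by virtual knots with up to four crossings}, J. Knot Theory Ramifications 21 (2012).

\bibitem{Ka1} A.~Kawauchi, \emph{A chord diagram of a ribbon surface-link}, J. Knot Theory Ramifications 24 (2015).

\bibitem{Ka2} A.~Kawauchi, \emph{Faithful equivalence of equivalent ribbon surface-links}, J. Knot Theory Ramifications 27 (2018).

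\bibitem{KS} M.~Kreck and J.~A.~Schafer, \emph{Classification and stable classification of manifolds: some examples}, Comment. Math. Helv. 59 (1984), 12--38.

\bibitem{Ma} Y.~Marumoto, \emph{Stable equivalence of ribbon presentations}, J. Knot Theory Ramifications 1 (1992), 241--251.

\bibitem{MZ} J.~Meier and A.~Zupan, \emph{Generalized square knots and homotopy $4$-spheres}, J. Differential Geom. 122 (2022), 69--129.

\bibitem{Na} Y.~Nakanishi, \emph{On ribbon knots, II}, Kobe J. Math. 7 (1990), 199--211.

\bibitem{Sa} S.~Satoh, \emph{Virtual knot presentation of ribbon torus-knots}, J. Knot Theory Ramifications 9 (2000), 531--542.

\bibitem{St} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. 49 (1974), 302--332.

\bibitem{Th} W.~Thomas, \emph{Geometric realisation over aspherical groups}, arXiv:2312.02948.

\bibitem{Wi} B.~Winter, \emph{The classification of spun torus knots}, J. Knot Theory Ramifications 18 (2009), 1287--1298.

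\bibitem{Ya} T.~Yajima, \emph{On the fundamental groups of knotted $2$-manifolds in the $4$-space}, J. Math. Osaka City Univ. 13 (1962), 63--71.

\bibitem{Ze} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}

\end{document}
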